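\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{exa}{Example}[section]
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*),itemsep=1pt}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}

\title{De Finetti's Control for Diffusions with Measure-Valued Drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
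\maketitle

\begin{abstract}
We solve the optimal dividend problem for one-dimensional diffusions with measurable volatility and measure-valued drift, with no assumption on the sign, shape or growth of the drift. The value function is the unique solution of a scalar first-order initial value problem. We give a necessary and sufficient condition for an optimal strategy to exist, and a sharp bound on the number of bands in models with finitely many regimes. For refracted skew Brownian motion, where Gao, Lv and Zhou found sufficient conditions for optimality, we obtain the solution for all parameters and determine exactly when the value is not attained.
\end{abstract}

\section{Introduction}

De Finetti's problem asks how to pay dividends out of a random surplus so as to maximize their expected present value up to ruin. For Brownian motion with drift a barrier strategy is optimal; see \cite{GS}. Shreve, Lehoczky and Gaver \cite{SLG} treated diffusions with smooth coefficients for which the derivative of the drift does not exceed the discount rate. Other sufficient conditions for a single barrier in diffusion models are given in \cite{Alv,BE}.

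Without such conditions one expects band strategies. They go back to \cite{Ger} for the Cram\'er--Lundberg model; see also \cite{AM}. Avram, Palmowski and Pistorius \cite{APP} construct the bands recursively for spectrally negative L\'evy processes. Junca, Moreno-Franco and P\'erez \cite{JMP} give an algorithm of this kind for Brownian motion with drift and a smooth state-dependent reward.

Bands also arise when the dynamics change at a fixed level $a$. Gao, Lv and Zhou \cite{GLZ} proposed the refracted skew Brownian motion, which has drift $\mu_-$ below $a$, drift $\mu_+$ above $a$, and skewness $\beta$ at $a$. They proved sufficient conditions for the optimality of five types of barrier and several types of band. Their band theorems assume that certain smooth-fit equations have a solution, and the conditions are not shown to cover all parameters. Some of their value functions are limits of the values of strategies whose barriers tend to $a$, and whether these limits are attained is left undecided. Later work on two-valued drift and volatility concerns fixed transaction costs \cite{WXYYZ} and bounded dividend rates (see \cite{GWWZ} and the companion paper described there).

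We settle these questions by solving the problem for the whole class
\begin{equation}\label{sde}
X_t=X_0+\int_0^t\sigma(X_s)\,\dd B_s+\int L^y_t(X)\,\nu(\dd y),
\end{equation}
stopped at $0$. Here $B$ is a Brownian motion and $L^y$ is the symmetric semimartingale local time; see Le Gall \cite{LG}. Our only assumptions are the following.
\begin{itemize}
\item $\sigma:\R_+\to(0,\infty)$ is Borel, and $\sigma$ and $1/\sigma$ are locally bounded on $\R_+=[0,\infty)$.
\item $\nu$ is a locally finite signed measure on $\R_+$ with $\nu(\{0\})=0$ and $|\nu(\{y\})|<1$ for all $y$.
\end{itemize}
The atoms of $\nu$ form the countable set $\cS$ of \emph{skew points}. An ordinary drift $\mu$ corresponds to $\nu(\dd y)=\mu\sigma^{-2}\dd y$. The model of \cite{GLZ} is $\sigma\equiv1$ and $\nu(\dd y)=\beta\delta_a(\dd y)+(\mu_-\one_{\{y<a\}}+\mu_+\one_{\{y>a\}})\dd y$.

Our main result, Theorem \ref{main}, replaces the second-order free boundary problem by a first-order initial value problem. The value function, when finite, is the unique solution of
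\begin{equation}\label{ode}
h(x)V'(x)=\sup_{b\ge x}\frac{1-V(x)Z_x'(b)}{W_x'(b)},\qquad V(0)=0.
\end{equation}
Here $1/h$ is the scale density of $X$, and $W_x,Z_x$ are the fundamental solutions based at $x$. No guess about the number or position of the bands is needed, and there may be infinitely many of them in a bounded interval. From \eqref{ode} we derive three further results.
\begin{enumerate}
\item An optimal strategy exists if and only if, at the relevant levels, the supremum in \eqref{ode} is attained outside $\cS$. A band strategy is then optimal (Theorem \ref{exist}).
\item A drift that is constant between $n$ interfaces produces at most $n+1$ bands, whatever the volatility and the skewness at the interfaces. This bound is sharp (Theorem \ref{count}).
\item For refracted skew Brownian motion, also with two-valued volatility, one monotone scalar equation gives the solution for all parameters. Three critical values of $\beta$ determine its type and whether it is attained (Theorems \ref{phase} and \ref{nonex}).
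\end{enumerate}

Some ingredients come from earlier work. For Brownian motion with drift, the quotient in \eqref{ode} is the auxiliary function used in \cite{JMP} to select one band after another, in the spirit of \cite{APP}. What we add is that its supremum defines a well-posed differential equation, whose solution always satisfies the Hamilton--Jacobi--Bellman (HJB) inequalities. The verification lemma extends that of \cite{GLZ}, and the change of scale is that of \cite{LG}. Describing a strategy by occupation measures is borrowed from the linear programming approach to singular control; see \cite{SZ}, where non-attainment caused by a state-dependent price is also discussed.

Section \ref{s2} introduces the fundamental solutions and shows that \eqref{ode} is well posed. Section \ref{s3} formulates the control problem and proves the verification lemma. The general results are in Section \ref{s4}, and refracted skew Brownian motion is treated in Section \ref{s5}. Section \ref{s6} contains examples. Proofs of auxiliary results are collected in the Appendix.

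\section{Solutions to the homogeneous equation}\label{s2}

Fix a discount rate $q>0$. Functions of locally bounded variation are taken right-continuous. For such a function $g$ we put $g(0-):=g(0)$ and $\bar g(y):=\frac12(g(y-)+g(y))$. With $\nu^c$ the atomless part of $\nu$, define
\[
h(x):=e^{2\nu^c([0,x])}\prod_{y\le x}\frac{1+\nu(\{y\})}{1-\nu(\{y\})},\qquad
m(\dd y):=\frac{2h(y)}{\sigma^2(y)}\,\dd y .
\]
Both $h$ and $1/h$ are positive and of locally bounded variation. They jump exactly on $\cS$, and $\dd h=2\bar h\,\dd\nu$.

Let $\cD$ be the class of locally absolutely continuous functions $f$ on $\R_+$ whose derivative is of locally bounded variation. Thus $f'$ denotes the right derivative and $\bar f'$ the symmetric derivative. For $f\in\cD$ define a signed measure on $(0,\infty)$ by
\begin{equation}\label{M}
\cM f:=qf\,\dd m-\dd(hf')
=2\bar h\Big(qf\sigma^{-2}\dd y-\tfrac12\dd f'-\bar f'\dd\nu\Big).
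\end{equation}
The second equality is the product rule $\dd(hf')=\bar h\,\dd f'+\bar f'\dd h$. We call $f$ \emph{harmonic} on an open set if $\cM f$ vanishes there. This means that $p=hf'$ is locally absolutely continuous there and
\begin{equation}\label{sys}
f'=p/h,\qquad p'=2qh\sigma^{-2}f\qquad\text{a.e.}
\end{equation}

The linear system \eqref{sys} has locally bounded coefficients. So for each $x\ge0$ there are unique harmonic functions $W_x,Z_x$ on $\R_+$ with
\[
W_x(x)=0,\quad h(x)W_x'(x)=1,\qquad Z_x(x)=1,\quad Z_x'(x)=0 .
\]
The functions $W_x(b)$, $Z_x(b)$, $h(b)W_x'(b)$ and $h(b)Z_x'(b)$ are jointly continuous in $(x,b)$. Write $W:=W_0$. The next lemma is proved in Appendix \ref{A1}.

\begin{lem}\label{fund}
There are locally bounded functions $\kappa$ and $c$ such that the following hold.
\begin{enumerate}
\item For $x\le b$, $W_x'(b)\ge1/h(b)$ and $0\le Z_x'(b)\le\kappa(x)W_x'(b)$.
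\item For $x\le y\le b$, $W_y'(b)\le W_x'(b)\le c(x,y)W_y'(b)$.
\item There is a positive decreasing harmonic function $\varphi$ on $\R_+$ with $h(W'\varphi-W\varphi')=1$.
\end{enumerate}
\end{lem}

For $0\le x\le b$ and $v\in\R$ define
\[
F(x,v,b):=\frac{1-vZ_x'(b)}{W_x'(b)},\qquad \Phi(x,v):=\sup_{b\ge x}F(x,v,b).
\]
Note that $F(x,v,x)=h(x)$. A harmonic function $u$ equals $u(x)Z_x+h(x)u'(x)W_x$. Differentiating at $b$ gives
\begin{equation}\label{key}
h(x)u'(x)-F(x,u(x),b)=\frac{u'(b)-1}{W_x'(b)} .
\end{equation}
Hence $\Phi(x,v)/h(x)$ is the least initial slope for which the harmonic function through $(x,v)$ has slope at least $1$ on all of $[x,\infty)$. Equation \eqref{ode} reads $hV'=\Phi(\cdot,V)$. The following result is proved in Appendix \ref{A2}.

\begin{prop}\label{wp}
Suppose that $\inf_{\R_+}W'>0$. Then $\Phi$ is locally bounded and lower semicontinuous, and
\begin{equation}\label{lip}
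0\le\Phi(x,v)-\Phi(x,\tilde v)\le\kappa(x)(\tilde v-v)\qquad\text{for }v\le\tilde v .
\end{equation}
There is a unique locally absolutely continuous function $V$ on $\R_+$ with $V(0)=0$ and $hV'=\Phi(\cdot,V)$ a.e. If $f$ is absolutely continuous on $[x,z]$, $f(x)=V(x)$ and $hf'\ge\Phi(\cdot,f)$ a.e.\ on $[x,z]$, then $f\ge V$ on $[x,z]$. The same holds with both inequalities reversed.
\end{prop}

From now on $V$ denotes this solution.

\section{Conditions for optimal dividend strategies}\label{s3}

\begin{defn}\label{adm}
An \emph{admissible strategy} $\pi$ from $x\ge0$ consists of a filtered probability space satisfying the usual conditions, a Brownian motion $B$, a nondecreasing c\`adl\`ag adapted process $D$ and a semimartingale $U\ge0$. We require that $D_{0-}=0$ and $U_{0-}=x$, that $U$ and $D$ are constant after the ruin time $T:=\inf\{t\ge0:U_t=0\}$, and that
\begin{equation}\label{csde}
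U_t=x+\int_0^{t\wedge T}\sigma(U_{s-})\,\dd B_s+\int L_t^y(U)\,\nu(\dd y)-D_t,\qquad t\ge0 .
\end{equation}
We put $V_\pi(x):=\E\int_{[0,T]}e^{-qt}\dd D_t$ and $V_*(x):=\sup_\pi V_\pi(x)$. The strategy $\pi$ is \emph{optimal from $x$} if $V_\pi(x)=V_*(x)$.
\end{defn}

A final payment that exhausts the surplus is counted, as for the $0$-barrier of \cite{GLZ}. We allow weak solutions because $\sigma$ is only measurable. In the model of \cite{GLZ} this does not change the value; see Remark \ref{strong}.

We use the following facts about a semimartingale $Y$ whose jumps are summable on bounded time intervals \cite[Section IV.7]{Pro}. Its local time has a version that is continuous in $t$ and has one-sided limits $L^{y\pm}$ in $y$, and $L^y=\frac12(L^{y-}+L^{y+})$. The measure $\dd L^y_t$ is carried by $\{t:Y_{t-}=Y_t=y\}$. If $A$ is the continuous finite variation part of $Y$, then
\begin{equation}\label{lt}
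\int_0^tg(Y_s)\,\dd[Y]^c_s=\int g(y)L_t^y\,\dd y,\qquad
L_t^{y+}-L_t^{y-}=2\int_0^t\one_{\{Y_s=y\}}\dd A_s .
\end{equation}
For a difference $f$ of convex functions, the Meyer--It\^o formula states that
\[
f(Y_t)=f(Y_0)+\int_{(0,t]}\bar f'(Y_{s-})\dd Y_s+\frac12\int L^y_t\,\dd f'(y)
+\sum_{0<s\le t}\big(\Delta f(Y_s)-\bar f'(Y_{s-})\Delta Y_s\big).
\]

To a strategy $\pi$ we attach a measure $\Lambda$ on $\R_+$ and a function $\lambda$ on $(0,\infty)$:
\begin{align*}
\int g\,\dd\Lambda&:=\E\Big[\int_0^Te^{-qt}g(U_t)\,\dd D^c_t+\sum_{0\le t\le T}e^{-qt}\int_{U_t}^{U_{t-}}g(y)\,\dd y\Big],\\
\lambda(y)&:=\frac1{2\bar h(y)}\,\E\int_0^Te^{-qt}\dd L^y_t(U).
\end{align*}
Here $D^c$ is the continuous part of $D$. The measure $\Lambda$ records the levels at which dividends are paid. It satisfies $\Lambda(\R_+)=V_\pi(x)$ and $\Lambda(\{0\})=0$.

For $n>x$ let $T_n:=T\wedge n\wedge\inf\{t:U_t\ge n\}$, and define $\Lambda_n,\lambda_n$ with $T_n$ in place of $T$. We have $T_n\uparrow T$, and $T_n=T$ for large $n$ on $\{T<\infty\}$. Hence $\Lambda_n\uparrow\Lambda$ and $\lambda_n\uparrow\lambda$.

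\begin{lem}[Verification Lemma]\label{ver}
Let $\pi$ be admissible from $x$ and let $f\in\cD$.
\begin{enumerate}
\item For $n>x$,
\begin{equation}\label{id}
f(x)=\E\big[e^{-qT_n}f(U_{T_n})\big]+\int\bar f'\,\dd\Lambda_n+\int\lambda_n\,\dd\cM f .
\end{equation}
The first term on the right tends to $0$ if $f(0)=0$ and either $f$ or $U$ is bounded.
\item Suppose that $f(0)=0$ and that $f$ satisfies the HJB inequalities
\begin{equation}\label{hjb}
f'\ge1,\qquad\cM f\ge0 .
\end{equation}
Then
\begin{equation}\label{gap}
f(x)-V_\pi(x)\ge\int(\bar f'-1)\,\dd\Lambda+\int\lambda\,\dd\cM f,
\end{equation}
with equality if $U$ is bounded. In particular $f\ge V_*$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $U$ has no upward jumps, $U\le n$ on $[0,T_n]$. Extend $f$ linearly to the left of $0$ and apply the Meyer--It\^o formula to $e^{-qt}f(U_t)$. Put $\ell(y):=\int_0^{T_n}e^{-qt}\dd L^y_t$. By \eqref{csde} and \eqref{lt},
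\begin{align*}
e^{-qT_n}f(U_{T_n})=f(x)+M&+\int\ell\,\Big(\tfrac12\dd f'+\bar f'\dd\nu-qf\sigma^{-2}\dd y\Big)\\
&-\int_0^{T_n}e^{-qt}\bar f'(U_t)\dd D^c_t-\sum_{0\le t\le T_n}e^{-qt}\int_{U_t}^{U_{t-}}f'(y)\dd y .
\end{align*}
Here $M$ is a Brownian integral with bounded integrand, so $\E M=0$. By \eqref{M}, taking expectations gives \eqref{id}, provided that $\Lambda_n$ is finite and $\lambda_n$ is bounded.

For the first point take $f=W$, which is harmonic and has derivative bounded away from $0$ on $[0,n]$. For the second take $f=W_y\one_{[y,\infty)}$ with $0<y\le n$. Then $\cM f=-\delta_y$, and $f$ and $f'$ are bounded on $[0,n]$ uniformly in $y$. Also $\lambda_n=0$ on $(n,\infty)$.

The last claim of (i) follows by bounded convergence. Part (ii) follows from (i) by monotone convergence, since $f\ge0$.
\end{proof}

\section{Optimal band strategies}\label{s4}

\subsection{Expected discounted dividend function for band strategies}

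A \emph{band family} $\cI$ is an at most countable family of disjoint bounded intervals $(l_i,b_i]\subset(0,\infty)$ with $b_i\notin\cS$. In the band $(l_i,b_i]$ the surplus is reflected at $b_i$ until it reaches $l_i$. Outside the bands it is paid out at once. The empty family is the $0$-barrier, and $\{(0,b]\}$ is the $b$-barrier. Since the bands may accumulate, this strategy has to be constructed. This is done in Appendix \ref{A3}.

\begin{lem}\label{band}
For every band family $\cI$ and every $x\ge0$ there is an admissible strategy $\pi_\cI$ from $x$ with the following properties. The process $U$ is bounded, $\lambda=0$ outside $\bigcup_i(l_i,b_i]$, and $\Lambda$ is carried by
\[
\{b_i\}_i\cup\Big((0,x)\setminus\big(\cS\cup\textstyle\bigcup_i[l_i,b_i]\big)\Big).
\]
\end{lem}

Call $\cI$ \emph{simple} if it is finite and the intervals $[l_i,b_i]$ are disjoint. Put $\mathbf b(y):=b_i$ for $y\in(l_i,b_i]$, and $\mathbf b(y):=y$ outside the bands. The next lemma is proved in Appendix \ref{A4}.

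\begin{lem}\label{bandval}
If $\cI$ is simple, then $v=V_{\pi_\cI}$ is the solution of the linear equation
\begin{equation}\label{lin}
h(y)v'(y)=F\big(y,v(y),\mathbf b(y)\big)\quad\text{a.e.},\qquad v(0)=0 .
\end{equation}
In particular, for $b\notin\cS$ the $b$-barrier has value $W(x\wedge b)/W'(b)+(x-b)^+$.
\end{lem}

\subsection{The value function}

Assume for now that $\inf W'>0$, and define
\[
P(x):=\Phi(x,V(x)),\qquad u_x:=V(x)Z_x+P(x)W_x .
\]
A sequence $(b_n)$ is \emph{maximizing at $x$} if $b_n\ge x$ for large $n$ and $F(x,V(x),b_n)\to P(x)$. The central step is that the first-order equation implies the second-order inequality.

\begin{prop}\label{super}
The function $V$ belongs to $\cD$ and satisfies \eqref{hjb}, and $hV'=P$ everywhere. If $(b_n)$ is maximizing at $x$ and $b_n\ge z\ge x$ for large $n$, then
\begin{equation}\label{prop}
V=u_x\text{ and }V'=u_x'\text{ on }[x,z].
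\end{equation}
\end{prop}

\begin{proof}
Fix $x\ge0$. By \eqref{key}, $u_x'\ge1$ on $[x,\infty)$. Applying \eqref{key} at $y\ge x$ then gives
\begin{equation}\label{ux}
h(y)u_x'(y)\ge\Phi(y,u_x(y)).
\end{equation}
By Proposition \ref{wp}, $u_x\ge V$ on $[x,\infty)$. The function $hu_x'$ is continuous, $P$ is lower semicontinuous, and they agree at $x$. Therefore, as $y\downarrow x$,
\[
0\le u_x(y)-V(y)=\int_x^y\frac{hu_x'-P}{h}\,\dd z\le o(y-x).
\]
Combining this with \eqref{lip}, \eqref{ux} and \eqref{sys}, we get
\begin{align*}
P(y)&\le h(y)u_x'(y)+\kappa(y)\big(u_x(y)-V(y)\big)\\
&=P(x)+q\int_x^yu_x\,\dd m+o(y-x)=P(x)+q\int_x^yV\,\dd m+o(y-x).
\end{align*}
So the lower semicontinuous function $H:=P-q\int_0^\cdot V\dd m$ has nonpositive upper right Dini derivative at every point.

Let $x<y$ and $\varepsilon>0$. The set of $z\in[x,y]$ with $H(z)\le H(x)+\varepsilon(z-x)$ is closed and contains $x$. By the Dini bound its largest element is $y$. Hence $H$ is nonincreasing. Being lower semicontinuous, it is also right-continuous. It follows that $V\in\cD$, that $hV'=P$ everywhere, and that $\cM V=-\dd H\ge0$. Since $P(x)\ge F(x,V(x),x)=h(x)$, we also have $V'\ge1$.

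For the last assertion let $y\in[x,z]$. By \eqref{key} and Lemma \ref{fund}(ii),
\[
h(y)u_x'(y)-F(y,u_x(y),b_n)=\frac{u_x'(b_n)-1}{W_y'(b_n)}
\le c(x,y)\big(P(x)-F(x,V(x),b_n)\big)\to0 .
\]
So \eqref{ux} is an equality on $[x,z]$. Proposition \ref{wp} gives $u_x=V$ there, and then $hu_x'=P$ there.
\end{proof}

Define the \emph{continuation region}
\[
\cC:=\{x>0:V'(x-)>1\text{ and }V'(x)>1\}.
\]
It is open because $V'$ is c\`adl\`ag. Its structure is described by the next lemma, which is proved in Appendix \ref{A5}.

\begin{lem}\label{struct}
\begin{enumerate}
\item For $x>0$, $P(x-)=P(x)\vee h(x-)$. In particular, $V'$ is continuous at every $x\notin\cS$, and $\cM V$ has no atoms outside $\cS$.
\item $V$ is harmonic on $\cC$.
\item Let $(l,r)$ be a component of $\cC$. There is a sequence $b_n\to r$, with $b_n\notin\cS$, that is maximizing at every point of $(l,r)$. If $r<\infty$, then $P(r-)=h(r-)\vee h(r)$.
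\item If $W'(b)\to\infty$ as $b\to\infty$, then all maximizing sequences and all components of $\cC$ are bounded.
\end{enumerate}
\end{lem}

We can now prove the main result.

\begin{thm}[Value function]\label{main}
If $\inf W'=0$, then $V_*(x)=\infty$ for all $x>0$. If $\inf W'>0$, then the following hold.
\begin{enumerate}
\item $V_*$ is the unique solution of \eqref{ode}, and the equation holds at every $x\ge0$.
\item $V_*$ is the smallest $f\in\cD$ with $f(0)=0$ that satisfies the HJB inequalities \eqref{hjb}.
\item There are simple band families $\cI_n$ such that $V_{\pi_{\cI_n}}\to V_*$ locally uniformly.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\inf W'=0$. Since $W'$ is right-continuous and $W'\ge1/h$, there are $b_n\to\infty$ outside $\cS$ with $W'(b_n)\to0$. Lemma \ref{bandval} gives $V_*(x)\ge W(x)/W'(b_n)\to\infty$.

Now let $\inf W'>0$. By Proposition \ref{super} and Lemma \ref{ver}, $V\ge V_*$. All three claims follow once we find simple families whose values converge to $V$ locally uniformly.

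Enumerate the components of $\cC$ as $(l_i,r_i)$. For $i\le n$ choose $l_{i,n}\in(l_i,r_i)$ with $l_{i,n}<l_i+1/n$. Then let $b_{i,n}>l_{i,n}$ be a term of index at least $n$ of the sequence in Lemma \ref{struct}(iii). Taking these indices large enough, we may assume that the intervals $[l_{i,n},b_{i,n}]$, $i\le n$, are disjoint, and that $b_{i,n}\le r_i+n^{-2}$. Let $\cI_n$ consist of the bands $(l_{i,n},b_{i,n}]$, $i\le n$. Denote its barrier function by $\mathbf b_n$ and its value by $v_n$. Put
\[
e_n(y):=P(y)-F\big(y,V(y),\mathbf b_n(y)\big).
\]
Then $0\le e_n\le P+\kappa V$, and $e_n\to0$ pointwise on $\cC$. Outside $\cC$ we have $P=h$ a.e. So $e_n=0$ a.e.\ outside $\cC$, except on the intervals $(r_i,b_{i,n}]$, whose total length is at most $1/n$. Hence $e_n\to0$ in $L^1_{\rm loc}$.

Subtracting \eqref{lin} from \eqref{ode} gives
\[
h\,(V-v_n)'=e_n-k_n(V-v_n),\qquad k_n(y):=\frac{Z_y'(\mathbf b_n(y))}{W_y'(\mathbf b_n(y))}\in[0,\kappa(y)].
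\]
Solving this linear equation, we obtain $0\le V(x)-v_n(x)\le\int_0^x(e_n/h)\,\dd y\to0$.
\end{proof}

\subsection{Existence of optimal strategies}

To rule out optimal strategies we need to know where an arbitrary strategy accumulates local time. The next lemma is proved in Appendix \ref{A6}.

\begin{lem}\label{green}
Let $\pi$ be admissible from $x$ with $V_\pi(x)<\infty$. Then $\lambda$ has one-sided limits at every $z>0$, and the following hold.
\begin{enumerate}
\item $\lambda(z)=\frac{1-\nu(\{z\})}2\lambda(z-)+\frac{1+\nu(\{z\})}2\lambda(z+)$. If $\Lambda(\{z\})=0$, then $\lambda$ is continuous at $z$.
\item If $0<y<x$, $y<r<\infty$ and $\Lambda([y,r))=0$, then $\lambda(r-)>0$.
\end{enumerate}
\end{lem}

\begin{thm}[Existence]\label{exist}
Let $\inf W'>0$. There is a band family $\cI_*$ such that, for each $x>0$, the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item Some admissible strategy is optimal from $x$.
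\item For every $y\in\cC\cap(0,x)$, the supremum of $F(y,V(y),b)$ over $b\ge y$ is attained at some $b\notin\cS$.
\item The band strategy $\pi_{\cI_*}$ is optimal from $x$.
\end{enumerate}
In particular, if $\nu$ has no atoms and $W'(b)\to\infty$, then $\pi_{\cI_*}$ is optimal from every $x$.
\end{thm}

\begin{proof}
Let $\cH\supset\cC$ be the largest open subset of $(0,\infty)$ on which $V$ is harmonic. Let
\[
\cB:=\{b\in(0,\infty)\setminus\cS:V'(b)=1\}.
\]
Take $y\in\cC$, and let $(l,r)$ be the component of $\cH$ containing $y$. We claim that for $b\ge y$ with $b\notin\cS$,
\begin{equation}\label{att}
F(y,V(y),b)=P(y)\iff b\in\cB\cap(y,r].
\end{equation}
By \eqref{key}, the left side means that $u_y'(b)=1$. In that case $b>y$, and \eqref{prop} for the constant sequence $b$ gives $b\le r$ and $V'(b)=1$. Conversely, let $b\in\cB\cap(y,r]$. Then $V=u_y$ on $[y,b]$, and both derivatives are continuous at $b$. So $u_y'(b)=1$.

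\emph{(b) implies (c).} For each component $(l,r)$ of $\cH$, take the union of the intervals $(l,b]$ with $b\in\cB\cap(l,r]$. If it is nonempty, it is either a single band $(l,b_1]$ or a union of bands $(l,b_1],(b_1,b_2],\dots$, with all $b_i\in\cB$. Let $\cI_*$ be the family of all these bands. Under (b), by \eqref{att}, it has the following property:
\begin{equation}\label{good}
V\text{ is harmonic on each }(l_i,b_i),\quad b_i\in\cB,\quad\text{and the bands cover }\cC\cap(0,x).
\end{equation}
Every band family with this property is optimal from $x$. Indeed, $\cM V$ vanishes on the bands by Lemma \ref{struct}(i), and $\lambda$ vanishes outside them by Lemma \ref{band}. The same two lemmas give $\bar V'=1$ $\Lambda$-a.e. The equality case of \eqref{gap} now shows that the strategy has value $V(x)$.

That (c) implies (a) is trivial.

\emph{(a) implies (b).} Let $\pi$ be optimal from $x$. By \eqref{gap},
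\begin{equation}\label{slack}
\bar V'=1\quad\Lambda\text{-a.e.},\qquad\lambda=0\quad\cM V\text{-a.e.}
\end{equation}
Suppose that (b) fails at $y$, and let $(l,r)$ be the component of $\cH$ containing $y$. Then $\cB\cap[y,r]=\emptyset$ by \eqref{att}. It follows that
\begin{equation}\label{strict}
\bar V'(z)>1\quad\text{for every finite }z\in[y,r]\text{ with }\cM V(\{z\})=0 .
\end{equation}
For $z\notin\cS$ this holds because $z\notin\cB$. For $z\in\cS$, the function $hV'$ is continuous at $z$ and $h$ is not. So $V'(z-)$ and $V'(z)$ are distinct, and both are at least $1$. From \eqref{slack} and \eqref{strict} we get $\Lambda([y,r))=0$.

Suppose that $r=\infty$. The function $f:=V(\cdot\wedge y)$ satisfies $f\ge0$, $\cM f\ge0$ and $\bar f'\ge\one_{[0,y)}$. So \eqref{id} gives $V(y)=f(x)\ge\Lambda([0,y))=V(x)$. This is impossible because $y<x$.

Suppose that $r<\infty$. Lemma \ref{green} gives $\lambda(r)>0$, so $\cM V(\{r\})=0$ by \eqref{slack}. Then \eqref{strict} and \eqref{slack} give $\Lambda(\{r\})=0$. Hence $\lambda$ is continuous at $r$, and so positive near $r$. By \eqref{slack}, $V$ is harmonic near $r$. This contradicts $r\notin\cH$.

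Finally, if $\nu$ has no atoms, then $F$ is continuous in $b$. If also $W'\to\infty$, then (b) holds by Lemma \ref{struct}(iv).
\end{proof}

\subsection{Optimal barriers and the number of bands}

For $b\ge0$ put $w_b:=W'(b-)\wedge W'(b)$ and $V_b(x):=W(x\wedge b)/w_b+(x-b)^+$. For $b\notin\cS$ this is the value of the $b$-barrier. For $b\in\cS$ it is the limit of the values of barriers that approach $b$ from the better side.

\begin{thm}[Optimality of $V_b$]\label{barrier}
We have $V_*=V_b$ if and only if $W'\ge w_b$ on $[0,b)$ and
\[
\nu(\dd y)\le qV_b(y)\sigma^{-2}(y)\,\dd y\quad\text{on }(b,\infty).
\]
\end{thm}

\begin{proof}
Since $V_b\le V_*$, Lemma \ref{ver} and Theorem \ref{main} show that equality holds if and only if $V_b$ satisfies \eqref{hjb}. The first condition says that $V_b'\ge1$. The function $V_b$ is harmonic on $(0,b)$. For $b>0$ we have $\cM V_b(\{b\})=\big(h(b-)\vee h(b)\big)-h(b)\ge0$. By \eqref{M}, the second condition says that $\cM V_b\ge0$ on $(b,\infty)$.
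\end{proof}

The next theorem imposes the drift condition of \cite{SLG} separately in each regime. It covers every piecewise constant drift.

\begin{thm}[Number of bands]\label{count}
Let $0=z_0<z_1<\dots<z_n<z_{n+1}=\infty$ and
\[
\nu(\dd y)=\mu(y)\sigma^{-2}(y)\,\dd y+\sum_{i=1}^n\alpha_i\delta_{z_i}(\dd y).
\]
Suppose that $\mu(y)-qy$ is nonincreasing on each $(z_i,z_{i+1})$ and that $V_*$ is finite. Then $\cC$ has at most $n+1$ components, and at most $n$ if $V_*'(0)=1$. For every $n$, the bound $n+1$ is attained with $\sigma\equiv1$ and $\mu$ constant.
\end{thm}

\begin{proof}
Put $G:=P-h=h(V'-1)\ge0$. On $(z_i,z_{i+1})$ the function $G$ is continuous, $qV-\mu$ is nondecreasing, and $\dd h=\mu\,\dd m$. Hence
\begin{equation}\label{dG}
\dd G=(qV-\mu)\,\dd m-\cM V
\end{equation}
on this interval. Extend $G$ from $(z_i,z_{i+1})$ continuously to its closure, and let $N_i$ be the zero set of the extension. Then $\cC=(0,\infty)\setminus\bigcup_{i=0}^nN_i$.

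Each $N_i$ is connected. Otherwise there are $s<t$ in $N_i$ with $G>0$ on $(s,t)$. Then $\cM V=0$ on $(s,t)$. By \eqref{dG}, $G$ is a convex function of $m([0,y])$ there. It vanishes at both ends, so it cannot be positive.

Next, $N_n$ is empty or a half-line. Indeed, let $s\in N_n$. Since $G\ge0=G(s)$, \eqref{dG} forces $qV(s)\ge\mu(s+)$. Then $f:=V(\cdot\wedge s)+(\cdot-s)^+$ satisfies \eqref{hjb}, and $f\le V$. By Theorem \ref{main}(ii), $f=V$.

Thus $\cC$ is obtained from an interval with left end $0$ by removing the $n$ connected sets $N_0,\dots,N_{n-1}$. So it has at most $n+1$ components. If $V'(0)=1$, then $0\in N_0$, and there are at most $n$.

For sharpness we use the following identity. If $\nu\ge0$ and $(l,r)$ is a bounded component of $\cC$, then $P(r-)=h(r)$ by Lemma \ref{struct}(iii). Since $\dd P=qV\dd m$ on $(l,r)$,
\begin{equation}\label{budget}
G(s)+q\int_s^rV\,\dd m=h(r)-h(s)\qquad\text{for }s\in[l,r).
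\end{equation}
Take $\sigma\equiv1$, a constant $\mu>0$, levels $\mu/q<z_1<\dots<z_n$, and $\alpha_i>0$. Then $W'$ grows exponentially, so all components are bounded. Since $qV-\mu<0$ near $0$, \eqref{dG} shows that $\cC$ contains a right neighbourhood of $0$. It contains a left neighbourhood of each $z_i$, because $P(z_i-)\ge h(z_i)>h(z_i-)$.

It remains to show that these $n+1$ neighbourhoods lie in different components. Let $(s,t)$ be one of the intervals $(\mu/q,z_1),(z_1,z_2),\dots,(z_{n-1},z_n)$, and suppose that $(s,t)\subset\cC$. Using \eqref{budget}, $V(y)\ge y$ and $h\ge1$, we get
\[
2\int_s^t(qy-\mu)\,\dd y\le\int_s^r(qV-\mu)\,\dd m\le\sum_{i=1}^n\big(h(z_i)-h(z_i-)\big).
\]
The left side is positive and does not depend on the $\alpha_i$. The right side tends to $0$ with the $\alpha_i$. So for small $\alpha_i$ each of these intervals contains a point outside $\cC$.
\end{proof}

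\section{Optimal strategies for refracted skew Brownian motion}\label{s5}

In this section the drift and volatility equal $\mu_-,\sigma_-$ below $a>0$ and $\mu_+,\sigma_+$ above $a$. The singular part of $\nu$ is $\beta\delta_a$ with $\beta\in(-1,1)$. The model of \cite{GLZ} is the case $\sigma_\pm=1$. Since $W'$ grows exponentially, $V_*$ is finite.

Let $\rho_1^\pm<0<\rho_2^\pm$ be the roots of $\frac12\sigma_\pm^2\rho^2+\mu_\pm\rho=q$. Define
\[
\xi_\pm(t;v):=\frac{(1-\rho_1^\pm v)e^{\rho_2^\pm t}-(1-\rho_2^\pm v)e^{\rho_1^\pm t}}{\rho_2^\pm-\rho_1^\pm},
\qquad\psi_\pm(t):=\xi_\pm(t;\mu_\pm/q).
\]
The function $\xi_\pm(\cdot;v)$ solves $\frac12\sigma_\pm^2u''+\mu_\pm u'=qu$, with value $v$ and slope $1$ at $0$. The derivative
\[
\psi_\pm'(t)=\frac{\rho_2^\pm e^{\rho_1^\pm t}-\rho_1^\pm e^{\rho_2^\pm t}}{\rho_2^\pm-\rho_1^\pm}
\]
is strictly convex, with minimum $1$ at $t=0$. So $\psi_\pm$ is an increasing bijection of $\R$.

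We parametrize the candidates on each side of $a$ by their value $v$ at $a$. For the part below $a$, put
\[
b_-:=\frac2{\rho_2^--\rho_1^-}\ln\frac{-\rho_1^-}{\rho_2^-},\qquad b_1:=(b_-\vee0)\wedge a,\qquad
V^\circ(x):=\frac{W(x\wedge b_1)}{W'(b_1-)}+(x-b_1)^+ .
\]
For $l\in[b_1,a]$ let $f_l$ equal $V^\circ$ on $[0,l]$ and $\xi_-(\cdot-l;V^\circ(l))$ on $[l,a]$. The next lemma is proved in Appendix \ref{A7}.

\begin{lem}\label{mono}
Each $f_l$ is $C^1$ on $[0,a]$ and satisfies \eqref{hjb} on $(0,a)$. On $(0,a)$ we have $f_l'>1$ exactly on $(0,b_1)\cup(l,a)$. Moreover $f_{b_1}=W/W'(b_1-)$ on $[0,a]$. Both $f_l(a)$ and $f_l'(a-)$ are continuous and strictly decreasing in $l$.
\end{lem}

Put
\[
v_1:=f_a(a)=V^\circ(a),\qquad v_2:=f_{b_1}(a)=W(a)/W'(b_1-),\qquad v_3:=v_1\vee(\mu_+/q).
\]
For $v\in[v_1,v_2]$ let $l(v)$ be the unique solution of $f_l(a)=v$, and put $f^v:=f_{l(v)}$. For $v>v_2$ put $f^v:=vW/W(a)$ on $[0,a]$. The slope $Q(v):=(f^v)'(a-)$ is continuous and strictly increasing on $[v_1,\infty)$, from $1$ to $\infty$.

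For the part above $a$, put
\[
d(v):=\big(-\psi_+^{-1}(v)\big)^+,\qquad R(v):=\psi_+'(-d(v)).
\]
Both functions are continuous and nonincreasing. If $qv\ge\mu_+$, then $d(v)=0$ and $R(v)=1$. Otherwise $d(v)>0$ and $R(v)>1$. It follows that
\[
\Theta(v):=\frac{Q(v)-R(v)}{Q(v)+R(v)}
\]
is continuous and strictly increasing on $[v_1,\infty)$, with limit $1$. The three \emph{critical values} are
\[
\beta_i:=\Theta(v_i),\qquad i=1,2,3 .
\]
None of these objects depends on $\beta$. We have $-1<\beta_1\le0\le\beta_3<1$ and $\beta_1\le\beta_2<1$. Also $\beta_1=\beta_2$ if and only if $b_-\ge a$. When $\beta_1<0$, it is the constant $\beta^*$ of \cite{GLZ}.

\begin{thm}[Solution for all parameters]\label{phase}
Let $v_*:=v_1$ if $\beta\le\beta_1$. Otherwise let $v_*$ be the unique root of $\Theta(v)=\beta$. Put $b_2:=a+d(v_*)$. Then
\begin{equation}\label{explicit}
V_*(x)=\begin{cases}
f^{v_*}(x),&0\le x\le a,\\
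\psi_+(x-b_2),&a<x\le b_2,\\
\big(v_*\vee(\mu_+/q)\big)+x-b_2,&x>b_2 .
\end{cases}
\end{equation}
Exactly one of the following cases occurs.
\begin{enumerate}[label=(\Roman*)]
\item $\beta\le\beta_1$. Then $\cC=(0,b_1)\cup(a,b_2)$. This is the $b_1$-barrier type if $qv_1\ge\mu_+$, and the $(b_1,a,b_2)$-band type otherwise.
\item $\beta_1<\beta\le\beta_2$. Then $\cC=(0,b_1)\cup(a_1,b_2)$, where $a_1:=l(v_*)\in[b_1,a)$. This is the $(b_1,a_1,b_2)$-band type.
\item $\beta>\beta_2$. Then $\cC=(0,b_2)$. This is the $b_2$-barrier type, and we put $a_1:=0$.
\end{enumerate}
In cases (II) and (III), $b_2=a$ if and only if $\beta\ge\beta_3$. In these cases $a_1$ and $b_2$ are nonincreasing in $\beta$.
\end{thm}

\begin{proof}
Let $f$ be the right side of \eqref{explicit}. It is continuous, it is $C^1$ away from $a$, and $f'\ge1$. It satisfies \eqref{hjb} on $(0,a)$ by Lemma \ref{mono}; for $v_*>v_2$ use $f^{v_*}=(v_*/v_2)f_{b_1}$. It is harmonic on $(a,b_2)$. On $(b_2,\infty)$ we have $\cM f=(qf-\mu_+)\dd m\ge0$. The atom $\cM f(\{a\})$ is a positive multiple of
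\[
(1-\beta)Q(v_*)-(1+\beta)R(v_*)=\big(Q(v_*)+R(v_*)\big)\big(\Theta(v_*)-\beta\big).
\]
This is positive for $\beta<\beta_1$ and zero for $\beta\ge\beta_1$. So $f$ satisfies \eqref{hjb}, and $f\ge V_*$.

By Lemma \ref{mono} and the properties of $\psi_+'$, the set where both one-sided derivatives of $f$ exceed $1$ is the set listed in (I)--(III). Let $y$ belong to a component of this set, with right end $r\in\{b_1,b_2\}$. On $[y,r]$ the function $f$ agrees with a harmonic function $u$, and $u'(r-)\wedge u'(r)=1$. This is clear unless $r=b_2=a$ in case (II) or (III), and then $u'(a)=\frac{1-\beta}{1+\beta}Q(v_*)=R(v_*)=1$. By \eqref{key}, $h(y)f'(y)\le\Phi(y,f(y))$. At almost every other $y$ we have $f'(y)=1$, and the same inequality holds. Proposition \ref{wp} and Theorem \ref{main} give $f\le V_*$.

Finally, for $\beta>\beta_1$ we have $b_2=a$ if and only if $v_*\ge v_3$, that is, $\beta\ge\beta_3$. The last claim holds because $v_*$ is nondecreasing in $\beta$.
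\end{proof}

\begin{thm}[Attainment]\label{nonex}
Let $x>0$. No admissible strategy is optimal from $x$ if and only if one of the following holds:
\begin{enumerate}
\item $b_-\ge a$ and $\beta<\beta_1$;
\item $\beta>0$, $\beta\ge\beta_3$ and $x>a_1$.
\end{enumerate}
In all other cases a band strategy with at most two bands is optimal from $x$.
\end{thm}

\begin{proof}
Suppose that no component of $\cC$ meeting $(0,x)$ has a skew point as its right end. Then these components, closed on the right, form a band family satisfying \eqref{good}, which is optimal from $x$. By Theorem \ref{phase}, two situations remain, both with $\beta\ne0$.

The first is case (I) with $b_1=a$, where $(0,a)$ is a component of $\cC$. If $\beta<\beta_1$, then $\cM V(\{a\})>0$. So $(0,a)$ is a component of $\cH$, and $\cB\cap(0,a]=\emptyset$. By \eqref{att} and Theorem \ref{exist}, there is no optimal strategy. This is (i). If $\beta=\beta_1<0$, then $b_2>a$ and $V$ is harmonic on $(0,b_2)$. So the $b_2$-barrier satisfies \eqref{good}.

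The second is case (II) or (III) with $b_2=a$ and $x>a_1$. Here $Q(v_*)>1=R(v_*)$, so $\beta>0$. Conversely, $\beta>0$ implies $\beta>\beta_1$. Hence this situation is exactly (ii). The function $V$ is linear above $a$, so it is not harmonic on any interval there, and $a\notin\cH$. For $y\in(a_1,a\wedge x)$ we have $\cB\cap(y,a]=\emptyset$. By \eqref{att} and Theorem \ref{exist}, there is no optimal strategy.
\end{proof}

\begin{rem}
The two cases of Theorem \ref{nonex} are those written with barriers $a-$ and $a+$ in \cite{GLZ}. Reflecting exactly at $a$ does not attain these limits. If $x\le a$, $U\le a$ and $\Lambda$ is carried by $\{a\}$, then \eqref{id} with $f=W$ gives the value $W(x)/\overline{W'}(a)$. For $\beta\ne0$ and $x>0$ this is strictly less than $W(x)/w_a$.
\end{rem}

\begin{rem}\label{strong}
In \cite{GLZ}, where $\sigma_\pm=1$, the controlled equation is required to have a unique strong solution. Strategies with finitely many bands have this property, because the drift is constant near each barrier when $\beta\neq0$, and is bounded when $\beta=0$. Their paths are pieced together from the strong solution of \eqref{sde} \cite{LG} and reflected Brownian motion with drift. By Theorem \ref{main}(iii) the two formulations have the same value, and Theorems \ref{phase} and \ref{nonex} hold in both.
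\end{rem}

\section{Examples}\label{s6}

\begin{exa}[Skew Brownian motion]
Let $\mu_\pm=0$, $\sigma_\pm=1$ and $\rho:=\sqrt{2q}$. Then $b_1=0$, $b_2=a$, $\beta_1=\beta_3=0$ and $\beta_2=\tanh^2(\rho a/2)$. For $\beta\le0$ it is optimal to pay everything at once. For $0<\beta\le\beta_2$ we have $\cC=(a_1,a)$, where $a_1\in[0,a)$ is the unique root of
\[
\cosh\rho(a-a_1)+\rho a_1\sinh\rho(a-a_1)=\frac{1+\beta}{1-\beta}.
\]
For $\beta>\beta_2$ we have $V_*(x)=\frac{1+\beta}{1-\beta}\,\frac{\sinh\rho x}{\rho\cosh\rho a}$ on $[0,a]$. For every $\beta>0$ there is no optimal strategy from any $x>a_1$.
\end{exa}

\begin{exa}[An entry of Table 1 in \cite{GLZ}]
Let $q=0.1$, $a=1$, $\mu_\pm=5$ and $\sigma_\pm=1$. Then $b_->a$, $v_1\approx49.02$, $d(v_1)\approx0.718$, $\beta_1=\beta_2\approx-0.57$ and $\beta_3\approx0.01$. The type $(a-,a,1.718)$, reported in \cite{GLZ} for $\beta=-0.9$, gives the value for every $\beta<\beta_1$, and this value is not attained. A barrier above $a$ is optimal for $\beta_1\le\beta<\beta_3$. For $\beta\ge\beta_3$ there is again no optimal strategy.
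\end{exa}

\begin{exa}[Infinitely many bands with a bounded drift]
Let $\sigma\equiv1$ and $z_k:=2-2^{-k}$ for $k\ge1$. Choose $\varepsilon\in(0,1/9)$ with $e^{6q\varepsilon}<3/2$. Let $\nu(\dd y)=\mu(y)\dd y$, where $\mu=3q$ on the intervals $E_k:=(z_k-\varepsilon2^{-k},z_k)$ and $\mu=0$ elsewhere. Then $1\le h<3/2$ and $W'\to\infty$. By Theorem \ref{exist}, a band strategy is optimal from every $x$.

By \eqref{budget}, $G<1/2$. So $V'<3/2$, and $qV<3q$ on $[0,2]$. By \eqref{dG}, $G$ is strictly decreasing on $E_k$, so $E_k\subset\cC$. If $(z_k,z_{k+1})$ were contained in $\cC$, then \eqref{budget} would give
\[
q2^{-k}\le q\int_{z_k}^{z_{k+1}}V\,\dd m\le h(2)-h(z_k)\le3\,\nu((z_k,2))=9q\varepsilon2^{-k},
\]
which is false. Hence the intervals $E_k\subset(0,2)$ lie in distinct components of $\cC$.
\end{exa}

\appendix
\section{Proofs}

\subsection{Proof of Lemma \ref{fund}}\label{A1}

The coefficients of \eqref{sys} are positive. So on $[x,\infty)$ the functions $W_x$, $Z_x$, $hW_x'$ and $hZ_x'$ are nonnegative and nondecreasing. In particular $hW_x'\ge1$. The Wronskian $h(Z_xW_x'-W_xZ_x')$ is constant and equal to $1$. Therefore, on $(x,\infty)$,
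\[
\dd\Big(\frac{Z_x'}{W_x'}\Big)=\frac{q\,\dd m}{(hW_x')^2},\qquad
\Big(\frac{Z_x}{W_x}\Big)'=-\frac1{hW_x^2},\qquad
\frac{Z_x'}{W_x'}<\frac{Z_x}{W_x}.
\]
So $Z_x'/W_x'$ increases to a limit $\kappa(x)$, and $\kappa(x)<Z_x(b)/W_x(b)$ for every $b>x$. Taking $b=x+1$ shows that $\kappa$ is locally bounded. This proves (i). It also proves (iii), with $\varphi:=Z_0-\kappa(0)W$.

For (ii), differentiate $W_x=W_x(y)Z_y+h(y)W_x'(y)W_y$ at $b$ and use (i). We may take $c(x,y):=\kappa(y)W_x(y)+h(y)W_x'(y)$. \qed

\subsection{Proof of Proposition \ref{wp}}\label{A2}

By Lemma \ref{fund}(ii), $h(x)\le\Phi(x,0)\le c(0,x)/\inf W'$. By Lemma \ref{fund}(i), each $F(x,\cdot,b)$ is affine with slope in $[-\kappa(x),0]$. This gives \eqref{lip} and local boundedness.

Since $F$ is right-continuous in $b$, the supremum defining $\Phi(x,v)$ may be taken over $b>x$. For such $b$, the function $F(\cdot,\cdot,b)$ is a continuous minorant of $\Phi$ near $(x,v)$. Hence $\Phi$ is lower semicontinuous.

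The function $\Phi/h$ is Borel, locally bounded, and Lipschitz in $v$ locally uniformly in $x$. Picard iteration gives a unique global solution. If $hf'\ge\Phi(\cdot,f)$ a.e., then \eqref{lip} gives $(V-f)'\le0$ a.e.\ on $\{V>f\}$. So $(V-f)^+$ is nonincreasing on $[x,z]$, and it vanishes at $x$. The reversed statement is proved in the same way. \qed

\subsection{Proof of Lemma \ref{band}}\label{A3}

We may assume that $x>0$. We first control a Brownian motion $\tilde B$, and then change scale and time.

\emph{Step 1: a monotone limit.} Let $s(y):=\int_0^y\dd z/h(z)$, $y_0:=s(x)$ and $J_i=(c_i,d_i]:=s((l_i,b_i])$. Discard the intervals with $c_i\ge y_0$. If some interval contains $y_0$, call it $J_1$ and put $y_1:=d_1$. Otherwise put $y_1:=y_0$. The discarded intervals lie above $y_1$. Add the interval $J_0:=(-\infty,0]$.

For $n\ge1$ define $Y^n=y_0+\tilde B-K^n$, with $Y^n_{0-}=y_0$, using only the intervals $J_i$ with $i\le n$. Inside such an interval, $Y^n$ is reflected downwards at the right end. Its jumps are given by
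\[
Y^n_t=\theta_n(Y^n_{t-}),\qquad\theta_n(y):=\max\Big\{z\le y:z\in\bigcup_{i\le n}J_i\Big\}.
\]
The process $K^n$ is nondecreasing and has finitely many jumps.

We claim that $Y^n\le Y^{n+1}\le y_1$. Jumps preserve the order, because the maps $\theta_n$ are nondecreasing and $\theta_n\le\theta_{n+1}$. Between jump times both processes are reflections of $\tilde B$. The barrier of the lower process is not above that of the upper one, since their intervals are equal or disjoint. So Skorokhod's formula preserves the order as well.

Hence $Y^n\uparrow Y$ and $K^n\downarrow K$, with $Y=y_0+\tilde B-K$. The process $K$ is adapted, nondecreasing and upper semicontinuous, and therefore right-continuous.

\emph{Step 2: path properties.} Let $N:=\R_+\setminus\bigcup_{i\ge1}(c_i,d_i)$. For $z\in N$, the process $Y^n$ stays at or below $z$ after $\tau^n_z:=\inf\{t:Y^n_t\le z\}$. These times increase with $n$ to a limit $\tau_z$. We have $Y>z$ on $[0,\tau_z)$ and $Y\le z$ on $[\tau_z,\infty)$. A Brownian motion reflected at $d_i$ reaches $c_i$ in mean time at most $(d_i-c_i)^2$. By Fatou's lemma,
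\begin{equation}\label{time}
\E[\tau_{z'}-\tau_z]\le\sum_{J_i\subset(z',z]}(d_i-c_i)^2\le(z-z')^2\qquad\text{for }z'<z\text{ in }N.
\end{equation}
All these times are finite, as the case $z=y_1$, $\tau_{y_1}=0$ shows.

Fix $i\ge1$ and put
\[
Y^{\tau}(t):=\min\Big\{(d_i\wedge y_0)+\tilde B_t-\tilde B_\tau,\ d_i+\tilde B_t-\max_{[\tau,t]}\tilde B\Big\},\qquad\tau\le t .
\]
For $n\ge i$, the process $Y^n$ is given on $[\tau^n_{d_i},\tau^n_{c_i})$ by this expression with $\tau=\tau^n_{d_i}$. The expression equals $c_i$ at $t=\tau^n_{c_i}$. It is continuous in $(\tau,t)$, so both statements pass to the limit. Thus $Y$ enters $J_i$ at $d_i\wedge y_0$, moves as a Brownian motion reflected at $d_i$, and leaves $J_i$ for good with left limit $c_i$. The same argument for $J_0$ gives $Y_{\tau_0}=0$. We stop $Y$ and $K$ at $\tau_0$. We have shown:
\begin{enumerate}[label=(\alph*)]
\item No jump interval $(Y_t,Y_{t-})$ meets $(c_i,d_i)$, and $\dd K^c$ does not charge $\{t:Y_t\in(c_i,d_i)\}$.
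\end{enumerate}

Now let $z>0$ lie in no $J_i$. Then there are points $z'\in N$ increasing strictly to $z$. Otherwise a left neighbourhood of $z$ would lie in a single $(c_i,d_i)$, and $z$ would belong to $J_i$. By \eqref{time}, $\tau_{z'}\downarrow\tau_z$ a.s. So $Y_t<z$ for all $t>\tau_z$, and we obtain:
\begin{enumerate}[label=(\alph*),start=2]
\item Almost surely $\{t:Y_t=z\}$ has at most one point. Hence $L^z(Y)=0$, and $\dd K^c$ does not charge this set.
\end{enumerate}
Since $\cS$ is countable and contains no $b_i$, (a) and (b) show that $\dd K^c$ does not charge $\{t:Y_t\in s(\cS)\}$.

\emph{Step 3: change of scale and time.} Put $\tilde U:=s^{-1}(Y)$. The right derivative of $s^{-1}$ at $s(y)$ is $h(y)$, and $\dd h=2\bar h\,\dd\nu$. The Meyer--It\^o formula gives
\[
\tilde U_t=x+\int_0^{t\wedge\tau_0}\bar h(\tilde U_{u-})\,\dd\tilde B_u+\int\bar h(y)L_t^{s(y)}(Y)\,\nu(\dd y)-\tilde D_t,
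\]
where $\tilde D_t:=\int_0^t\bar h(\tilde U_u)\dd K^c_u+\sum_{0\le u\le t}(\tilde U_{u-}-\tilde U_u)$ is nondecreasing.

The occupation formula in \eqref{lt} gives $L^{y\pm}(\tilde U)=h(y\pm)L^{s(y)\pm}(Y)$. If $y\notin\cS$, then $h$ is continuous at $y$. If $y\in\cS$, then $L^{s(y)+}(Y)=L^{s(y)-}(Y)$ by \eqref{lt} and Step 2. In both cases $L^y(\tilde U)=\bar h(y)L^{s(y)}(Y)$.

Let $\gamma$ be the inverse of $t\mapsto\int_0^t(\bar h/\sigma)^2(\tilde U_u)\dd u$. The integrand is bounded above and away from $0$. By L\'evy's theorem, $B_t:=\int_0^{\gamma_t}(\bar h/\sigma)(\tilde U_{u-})\dd\tilde B_u$ is a Brownian motion in the time-changed filtration. The processes $U_t:=\tilde U_{\gamma_t}$ and $D_t:=\tilde D_{\gamma_t}$ satisfy \eqref{csde}, and $U\le s^{-1}(y_1)$.

By (b), $\lambda=0$ outside the bands. By (a) and (b), $\Lambda$ vanishes on $\bigcup_i(l_i,b_i)$ and has no atoms other than the $b_i$. It also vanishes above $s^{-1}(y_1)$. Since $\cS\cup\{l_i\}_i\cup\{x\}$ is countable, $\Lambda$ is carried by the stated set. \qed

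\subsection{Proof of Lemma \ref{bandval}}\label{A4}

Let $v$ solve \eqref{lin}. Outside the bands, $v'=1$ a.e. Let $u$ be the harmonic function with $u(l_i)=v(l_i)$ and $u'(b_i)=1$. By \eqref{key} it solves the differential equation in \eqref{lin} on $[l_i,b_i]$, so $v=u$ there. Hence $v\in\cD$, and $\bar v'=1$ outside $\bigcup_i[l_i,b_i)$. Since $v'$ and $h$ are continuous at $b_i$, the measure $\cM v$ vanishes on $\bigcup_i(l_i,b_i]$.

By Lemma \ref{band}, identity \eqref{id} becomes $v(x)=\E[e^{-qT_n}v(U_{T_n})]+\Lambda_n(\R_+)$. Now let $n\to\infty$. \qed

\subsection{Proof of Lemma \ref{struct}}\label{A5}

By the joint continuity of the fundamental solutions,
\begin{equation}\label{near}
F(y,V(y),b)-h(b)\to0\qquad\text{as }y,b\to x\text{ with }y\le b .
\end{equation}

(i) The inequalities \eqref{hjb} give $P(x-)\ge P(x)\vee h(x-)$. Suppose that $P(x-)>h(x-)$. By \eqref{near}, $\sup_{b\in[y,x)}F(y,V(y),b)<P(y)$ for $y<x$ close to $x$. So a maximizing sequence at $y$ eventually lies in $[x,\infty)$. By \eqref{prop}, $P=hu_y'$ on $[y,x]$. This function is continuous, so $P(x-)=P(x)$. This proves the formula. If $x\notin\cS$, then $h(x-)=h(x)\le P(x)$, so $P$ is continuous at $x$.

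(ii) Let $x\in\cC$. By (i), $P$ is continuous at $x$ and $P(x)>h(x-)\vee h(x)$. By \eqref{near}, for small $\delta>0$ a maximizing sequence at $x-\delta$ eventually lies in $[x+\delta,\infty)$. By \eqref{prop}, $V$ is harmonic on $(x-\delta,x+\delta)$.

(iii) Let $u$ be the harmonic function on $\R_+$ that equals $V$ on $(l,r)$. By \eqref{key}, a sequence $b_n\ge y$ is maximizing at $y\in(l,r)$ if and only if
\begin{equation}\label{maxi}
\big(u'(b_n)-1\big)/W_y'(b_n)\to0 .
\end{equation}

Let $r<\infty$. Since $r\notin\cC$, either $P(r)=h(r)$ or $P(r-)=h(r-)$. In both cases (i) and $P\ge h$ give $P(r-)=h(r-)\vee h(r)$. The function $hu'$ is continuous and equals $P(r-)$ at $r$. So $u'(r-)\wedge u'(r)=1$. Let $b_n\notin\cS$ tend to $r$ from a side on which $u'$ tends to $1$. Then \eqref{maxi} holds for all $y\in(l,r)$.

Let $r=\infty$. Take a maximizing sequence at one point $y>l$. By right-continuity we may take it outside $\cS$. On compact subsets of $(l,\infty)$ the function $u'-1$ is bounded away from $0$. So \eqref{maxi} forces $b_n\to\infty$. By Lemma \ref{fund}(ii), \eqref{maxi} then holds at every point of $(l,\infty)$.

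(iv) We have $F(y,V(y),b)\le c(0,y)/W'(b)\to0$ as $b\to\infty$, while $P(y)\ge h(y)>0$. So maximizing sequences are bounded. By (iii), so are the components. \qed

\subsection{Proof of Lemma \ref{green}}\label{A6}

Identity \eqref{id} with $f=\varphi$ gives $\int|\bar\varphi'|\,\dd\Lambda\le\varphi(0)$. For $z>0$ let $g_z:=W(\cdot\wedge z)\,\varphi(\cdot\vee z)$. This function is bounded, $g_z(0)=0$, and $\cM g_z=\delta_z$ by Lemma \ref{fund}(iii). Since $\Lambda$ is finite, $\bar g_z'$ is $\Lambda$-integrable. Letting $n\to\infty$ in \eqref{id}, we get
\[
\lambda(z)=g_z(x)-\int\bar g_z'\,\dd\Lambda .
\]
Define
\[
\lambda^-(z):=g_z(x)-\varphi(z)\int_{[0,z)}\overline{W'}\,\dd\Lambda+W(z)\int_{[z,\infty)}|\bar\varphi'|\,\dd\Lambda .
\]
Define $\lambda^+(z)$ in the same way with the intervals $[0,z]$ and $(z,\infty)$.

Put $\alpha:=\nu(\{z\})$. A harmonic function $u$ satisfies $u'(z-)=(1+\alpha)\bar u'(z)$ and $u'(z)=(1-\alpha)\bar u'(z)$. Hence
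\[
\bar g_z'(z)=\tfrac{1+\alpha}2\,\varphi(z)\overline{W'}(z)+\tfrac{1-\alpha}2\,W(z)\bar\varphi'(z),
\]
and so $\lambda(z)=\frac{1-\alpha}2\lambda^-(z)+\frac{1+\alpha}2\lambda^+(z)$. Both $\lambda^-$ and $\lambda^+$ have left limit $\lambda^-(z)$ and right limit $\lambda^+(z)$ at $z$. Therefore $\lambda(z\pm)=\lambda^\pm(z)$. These two numbers agree when $\Lambda(\{z\})=0$. This proves (i).

For (ii), put $k:=W/\varphi$, which is strictly increasing. We have $g_z(x)/\varphi(z)=\varphi(x)k(z\wedge x)$. Since $\Lambda([y,r))=0$, the two integrals in $\lambda^-(z)$ are the same for $z=y$ and $z=r$. As $\lambda(y-)\ge0$, we conclude that
\[
\frac{\lambda(r-)}{\varphi(r)}\ge\frac{\lambda(y-)}{\varphi(y)}+\varphi(x)\big(k(r\wedge x)-k(y)\big)>0 .
\]
\qed

\subsection{Proof of Lemma \ref{mono}}\label{A7}

A direct computation gives $\psi_-(-b_-)=0$. So $W$ is a positive multiple of $\psi_-(\cdot-b_-)$ on $[0,a]$, and $b_-$ has the sign of $\psi_-(0)=\mu_-/q$. Hence $W'$ is strictly decreasing on $(0,b_1)$, and $(V^\circ)'>1$ there. The functions $f_{b_1}$ and $W/W'(b_1-)$ solve the same equation and have the same value and slope at $b_1$. So they agree on $[0,a]$. If $b_1=a$, nothing more is needed.

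Let $b_1<a$. Either $b_1=b_-$ and $V^\circ(b_1)=\mu_-/q$, or $b_1=0$ and $\mu_-\le0$. In both cases $qV^\circ(b_1)\ge\mu_-$, and so $qV^\circ>\mu_-$ on $(b_1,a]$. The function $f_l$ is $C^1$ by construction. It is harmonic on $(0,b_1)$ and on $(l,a)$, and $\cM f_l=(qV^\circ-\mu_-)\dd m\ge0$ on $(b_1,l)$. For $t>0$,
\[
\partial_v\,\xi_-'(t;v)=\frac{-\rho_1^-\rho_2^-\big(e^{\rho_2^-t}-e^{\rho_1^-t}\big)}{\rho_2^--\rho_1^-}>0 .
\]
Hence $f_l'(y)\ge\psi_-'(y-l)>1$ for $y\in(l,a)$.

Finally, for $l\in(b_1,a)$ put $\eta(y):=\partial_l\,\xi_-(y-l;V^\circ(l))$. This function solves $\frac12\sigma_-^2\eta''+\mu_-\eta'=q\eta$, with
\[
\eta(l)=0,\qquad\eta'(l)=-2\sigma_-^{-2}\big(qV^\circ(l)-\mu_-\big)<0 .
\]
So $\eta$ is a negative multiple of $e^{\rho_2^-(y-l)}-e^{\rho_1^-(y-l)}$. Therefore $\eta(a)<0$ and $\eta'(a)<0$, which is the asserted monotonicity. \qed

\end{document}
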